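# On the Inverse Multiphase Stefan Problem: One Heating Experiment Determines the Enthalpy and All Free Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional multiphase Stefan problem in which the heat capacity, the number of phase transitions, their temperatures and their latent heats are all unknown. A finite or semi-infinite slab is heated by a constant flux or by a flux $t^{-\alpha}$, $0<\alpha<1/2$, and the temperature of the heated face is recorded. We prove that this single record determines the enthalpy over the whole range of attained temperatures, and hence all free boundaries. The enthalpy may be any monotone graph with heat capacity bounded from below, including graphs with a dense set of jumps. For the constant flux we impose a condition that holds at every melting point and for almost every initial temperature. On the half-line we also prove Hölder stability, without a priori smoothness. As a consequence, solutions of discrete optimal control problems converge to the true enthalpy.

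## 1 Description of Main Results

### 1.1 Introduction and Motivation

Consider a slab $0<x<l$, $l\le\infty$, heated through the face $x=0$. Its temperature $u$ and enthalpy $e$ solve the multiphase Stefan problem

$$e_t=u_{xx},\qquad \beta(u)\le e\le\beta(u+)\qquad\text{in } D=(0,l)\times(0,T],\tag{1.1}$$

$$e(x,0)=0,\tag{1.2}$$

$$-u_x(0,t)=g(t),\qquad u_x(l,t)=0\ \text{ if } l<\infty.\tag{1.3}$$

A material with heat capacity $c$, transition temperatures $\mu_i\ge0$ and latent heats $\ell_i$ corresponds to
$$\beta(v)=\int_0^vc(s)\,ds+\sum_{\mu_i<v}\ell_i .$$
On each free boundary $x=s_i(t)$, equation (1.1) then contains the conditions $u=\mu_i$ and $\ell_is_i'=u_x(s_i+,t)-u_x(s_i-,t)$. The one-phase problem is the case of a single transition at $\mu_1=0$.

Suppose that $\beta$ is unknown, and that we measure

$$u(0,t)=\nu(t),\qquad 0\le t\le T.\tag{1.4}$$

**Inverse Stefan Problem (ISP):** *Given $g$ and $\nu$, recover $\beta$, the temperature and the free boundaries from (1.1)–(1.4).*

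Abdulla [1, 2] developed an optimal control approach to inverse Stefan problems with an unknown flux, motivated in part by uncertainty in the phase transition temperature. In [2] he also proposed applying it to unknown coefficients. The multiphase problem with an unknown flux was treated in [3]. These papers prove that discrete minimizers converge to a minimizer of a continuous functional. When the material itself is unknown, one must also know that this minimizer is the true material. That is the question studied here.

Earlier work follows two lines.

- *Problems without phase transitions.* Identification of a temperature-dependent coefficient from one experiment goes back to Cannon and DuChateau [5, 6], and its optimal control formulation to Chavent and Lemonnier [7]; see also [8, 18]. The classical monotonicity argument separates two coefficients that are ordered just above the first temperature at which they differ. This leads to analytic or piecewise analytic classes [12, 19]. In several dimensions, [14] gives approximate identification from a slow experiment. Stability for smooth coefficients is proved in [9] from Dirichlet-to-Neumann maps, that is, from infinitely many experiments.
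- *Problems with a prescribed phase structure.* Unknown constants can be found from similarity solutions [21]. Gol'dman [15, 16] studies smooth unknown coefficients in Stefan problems with a given number of phases.

We know of no earlier uniqueness theorem in which the phase structure itself is unknown. Two enthalpies may cross infinitely often, equation (1.1) degenerates at unknown temperatures, and the two solutions may have different numbers of free boundaries.

Our proof needs no ordering of $\beta_1$ and $\beta_2$. We take a maximum point of a weighted primitive of $1/\beta_2-1/\beta_1$ and use it to turn the second solution into a supersolution for the first material. This is done through an explicit correction in the mass coordinate.

Several tools are classical: Oleinik's test function [20], integration of the temperature in time [13], the isotherm migration method (see [11]), mass coordinates [17], and comparison by touching [10]. One of the monotonicity properties in Lemma 2.4 is an analogue of the concavity of the pressure in the porous medium equation [4].

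### 1.2 Notation and Weak Solutions

Let $\mathcal B$ be the set of left-continuous functions $\beta:[0,\infty)\to[0,\infty)$ such that $\beta(0)=0$ and $\beta(v)-v$ is nondecreasing. Throughout,
$$g(t)=t^{-\alpha},\qquad 0\le\alpha<\tfrac12,\qquad Q(t)=\frac{t^{1-\alpha}}{1-\alpha},\qquad p=\frac2{1-2\alpha}.$$
Any positive amplitude of the flux and any positive lower bound for the heat capacity reduce to this case by scaling. A known conductivity depending on $u$ is removed by the Kirchhoff transformation.

The inverse $A(\eta)=\max\{v:\beta(v)\le\eta\}$ is nondecreasing, $1$-Lipschitz and unbounded, with $A(0)=0$. Every such function comes from a unique $\beta\in\mathcal B$. The constraint in (1.1) says that $u=A(e)$. We measure the distance between two graphs below the temperature $V$ by
$$d_V(\beta_1,\beta_2)=\max_{\eta\ge0}\big|\min(A_1(\eta),V)-\min(A_2(\eta),V)\big| .$$
It vanishes exactly when $\beta_1=\beta_2$ on $[0,V]$.

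The space $W_2^{1,0}(D)$ consists of functions with $u,u_x\in L_2(D)$. For $W_2^{1,1}(D)$ we also require $u_t\in L_2(D)$.

**Definition 1.1.** A pair $u\in W_2^{1,0}(D)$, $0\le e\in L_2(D)$ is a weak solution of (1.1)–(1.3) if $u=A(e)$ and

$$\iint_D(u_x\Phi_x-e\Phi_t)\,dx\,dt=\int_0^Tg(t)\Phi(0,t)\,dt\tag{1.5}$$

for all $\Phi\in W_2^{1,1}(D)$ vanishing at $t=T$.

The solution exists and is unique, and $u$ is continuous (Lemma 2.3). We write
$$h(t)=u(0,t),\qquad W(x,t)=\int_0^tu(x,s)\,ds,\qquad H(t)=W(0,t).$$
Subscripts on these functions refer to the corresponding enthalpy. From now on, positive constants $c,C$ depend only on $\alpha,l,T$ and the number $K$ below.

### 1.3 Optimal Control Problem

Fix $K\ge1$. The control set $\mathcal K$ is one of
$$\begin{aligned}
\mathcal K_1&=\{\beta\in\mathcal B:\ \beta(v)\le K(1+v)\}&&(\alpha>0),\\
\mathcal K_2&=\{\beta\in\mathcal B:\ K^{-1}\le\beta(v)\le K(1+v)\text{ for }v>0\}&&(\alpha=0),\\
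\mathcal K_3&=\{\beta\in\mathcal B:\ \beta(v)\le Kv\}&&(\alpha=0).
\end{aligned}$$
None of these sets restricts the number of jumps. The variational form of the ISP is to minimize
$$\mathcal J(\beta)=\|h(\cdot\,;\beta)-\nu\|^2_{L_2(0,T)}\quad\text{over }\mathcal K .$$

### 1.4 Discrete Optimal Control Problem

We discretize the temperature and keep time continuous. Given $0<\delta<lT^{-\alpha}$, put
$$v_j=j\delta,\qquad\eta_j=\beta(v_j),\qquad L_j=\eta_{j+1}-\eta_j>0 .$$

**Definition 1.2.** The discrete state consists of the positions $X_m>\dots>X_n\ge0$ of the active isotherms. They solve

$$L_j\dot X_j=q_{j+1}-q_j,\qquad m\le j\le n,\tag{1.6}$$

where $q_m=0$, $q_{n+1}=g$, and $q_j=\delta/(X_{j-1}-X_j)$ for $m<j\le n$. Initially $m=n=0$ and $X_0=0$. When $gX_n$ reaches $\delta$, a new isotherm $X_{n+1}=0$ is added. When $X_m$ reaches $l$, it is removed.

With the conventions $X_{n+1}=0$ and $X_{m-1}=l$, put $e^\delta=\eta_j$ and $u^\delta_x=-q_j$ on $(X_j,X_{j-1})$ for $m\le j\le n+1$. We take $u^\delta$ continuous in $x$, with $u^\delta(X_j,t)=v_j$ for active $j$. By (1.6), this pair satisfies (1.5). Moreover,

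$$0\le u^\delta\le\beta(u^\delta)\le e^\delta,\qquad|u^\delta-A(e^\delta)|\le\delta .\tag{1.7}$$

The discrete problem is to minimize
$$\mathcal I_\delta(\beta;\nu)=\|u^\delta(0,\cdot\,;\beta)-\nu\|^2_{L_2(0,T)}\quad\text{over }\mathcal K .$$
This functional depends on only finitely many of the numbers $\eta_j$.

### 1.5 Formulation of the Main Results

**Theorem 1.1 (uniqueness).** *Let $0<l\le\infty$ and $\beta_1,\beta_2\in\mathcal B$. If $\alpha=0$, assume that at least one of them satisfies*

$$\beta(0+)>0\qquad\text{or}\qquad\beta(v)=O(v)\ \text{ as }v\downarrow0 .\tag{1.8}$$

*If $h_1=h_2$ on $[0,T]$, then $\beta_1=\beta_2$ on $[0,h_1(T)]$ and $(u_1,e_1)=(u_2,e_2)$.*

The interval is optimal, since the values of $\beta$ above $h(T)$ do not affect the solution.

Condition (1.8) concerns only the initial temperature. Its first alternative means that heating starts at a melting point. Its second holds, for any given material, at almost every initial temperature, because monotone functions are differentiable almost everywhere. The competing enthalpy is arbitrary in $\mathcal B$.

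**Theorem 1.2 (stability).** *Let $l=\infty$. There are $C,\kappa>0$, depending only on $\alpha,K,T$, such that for all $\beta_1,\beta_2\in\mathcal K$, $t_0\le T$ and $V_0\le\min(h_1(t_0),h_2(t_0))$,*
$$d_{V_0}(\beta_1,\beta_2)\le C\max_{0\le t\le t_0}\Big|\int_0^t(h_1-h_2)\,ds\Big|^{\kappa}.$$

**Theorem 1.3 (convergence).** *Let $0<l\le\infty$, $\beta_*\in\mathcal K$, $\delta_n,\varepsilon_n\downarrow0$ and $\|\nu_n-h_*\|_{L_2(0,T)}\le\varepsilon_n$. Choose $\beta_n\in\mathcal K$ with*
$$\mathcal I_{\delta_n}(\beta_n;\nu_n)\le\inf_{\mathcal K}\mathcal I_{\delta_n}(\cdot\,;\nu_n)+\varepsilon_n^2 .$$
*Then $d_{h_*(T)}(\beta_n,\beta_*)\to0$, and the corresponding discrete temperatures converge to $u_*$ uniformly in $D$. If $l=\infty$ and $V<h_*(T)$, then for all large $n$*
$$d_V(\beta_n,\beta_*)\le C(\delta_n^{1/4}+\varepsilon_n)^\kappa .$$

We do not know whether (1.8) can be dropped for the constant flux, and we do not claim Hölder stability for $l<\infty$. The conductivity cannot simply be added to the unknowns: on the half-line, multiplying it by a constant and dividing $\beta$ by the same constant leaves the data unchanged.

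## 2 Preliminary Results

Lemma 2.1 gives continuous dependence for the direct problem. Lemma 2.2 establishes monotonicity properties of the discrete state, and Lemmas 2.3 and 2.4 pass them to the limit. Lemma 2.5 interprets the distance $d_V$.

**Lemma 2.1.** *Let $(u_i,e_i)\in W_2^{1,0}(D)\times L_2(D)$, $i=1,2$, satisfy (1.5), with $0\le u_i\le e_i$, $u_1=A(e_1)$ and $|u_2-A(e_2)|\le\delta$. If $\delta=0$, the pairs coincide. If $\|e_i\|_{L_1(D)}+\|u_i\|_{W_2^{1,0}(D)}\le C$, then*
$$\|u_1(0,\cdot)-u_2(0,\cdot)\|_{L_2(0,T)}\le C\delta^{1/4}.$$

*Proof.* Subtract the two identities and take $\Phi=\int_t^T(u_1-u_2)\,ds$. This gives $\iint(e_1-e_2)(u_1-u_2)\le0$. We also have

$$(A(e_1)-A(e_2))^2\le(e_1-e_2)(A(e_1)-A(e_2)).\tag{2.1}$$

For $\delta=0$ we obtain $u_1=u_2$, and then $e_1=e_2$ by (1.5). In general $(u_2-A(e_2))^2\le\delta e_2$, so $\|u_1-u_2\|_{L_2(D)}^2\le C\delta$. Apply the trace inequality

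$$\|z(0,\cdot)\|_{L_2(0,T)}^2\le C\|z\|_{L_2(D)}\|z\|_{W_2^{1,0}(D)}\tag{2.2}$$

to $z=u_1-u_2$. ∎

**Lemma 2.2.** *The discrete state exists on $[0,T]$. Each $q_j/g$ is nonincreasing in time, and*

$$\dot X_m\ge\dots\ge\dot X_n\ge0,\qquad0=q_m\le\dots\le q_{n+1}=g .\tag{2.3}$$

*If $l=\infty$ and $Y_j=\int_{X_j}^\infty e^\delta dx$, then $Y_j/Q$ is nonincreasing.*

*Proof.* We use twice the fact that a linear ODE system with nonnegative off-diagonal coefficients and a nonnegative source preserves nonnegativity.

Until the first addition, $X_0=Q/L_0$. Afterwards, for $m<j\le n$, put
$$r_j=\frac1{q_j},\qquad z_j=t\dot r_j-\alpha r_j,\qquad\Lambda q_j=\frac{q_{j+1}-q_j}{L_j}-\frac{q_j-q_{j-1}}{L_{j-1}} .$$
By (1.6), $\delta\dot r_j=\dot X_{j-1}-\dot X_j=-\Lambda q_j$. The numbers $w_j=-t\dot q_j-\alpha q_j$ vanish for $j=m$ and $j=n+1$, and equal $q_j^2z_j$ otherwise. Differentiation gives
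$$\dot z_j=\delta^{-1}\Lambda w_j+\frac{1-2\alpha}{t}(z_j+\alpha r_j).$$
Hence $z\ge0$ is preserved between additions and removals.

At an addition, the existing velocities do not change and $\dot X_{n+1}=0$. The new variable satisfies $\delta z_{n+1}=t\dot X_n-\alpha X_n\ge0$, because $gX_n$ reaches $\delta$ from below.

At a removal, $q_{m+1}$ is replaced by zero. This increases $\dot X_{m+1}$, and so it increases $z_{m+2}$ and leaves the other remaining $z_j$ unchanged. At least one isotherm remains, since $X_n\le\delta/g<l$.

Thus $z\ge0$ at all times. Consequently $q_j/g$ decreases from its initial value $1$, and $\dot r_j\ge0$. This proves (2.3) and shows that isotherms never collide.

Since $\int e^\delta dx=Q$ and $|u^\delta_x|\le g$, (1.7) gives, for $h=u^\delta(0,t)$,

$$\beta(h/2)\min\big(l,\,h/(2g)\big)\le Q.\tag{2.4}$$

Hence $h\le Ct^{1/p}$, and only finitely many additions and removals occur. The state therefore exists on $[0,T]$.

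Now let $l=\infty$, so that $m=0$. Put $R_j=\eta_j/q_j$ for $1\le j\le n+1$, and $b_j=\eta_j\eta_{j+1}/L_j$. For $1\le j\le n$,
$$Y_j=\delta\sum_{i=1}^jR_i,\qquad0\le\dot Y_j=q_j-\eta_j\dot X_j=b_j\big(R_j^{-1}-R_{j+1}^{-1}\big).$$
Set $\xi_j=(1-\alpha)Y_j-t\dot Y_j$ and $\zeta_j=t\frac d{dt}R_j^{-1}+(1-\alpha)R_j^{-1}$. Then $\xi_0=0$, and
$$\zeta_j=\frac{\xi_j-\xi_{j-1}}{\delta R_j^2}\quad(j\le n),\qquad\zeta_{n+1}=\frac{1-2\alpha}{R_{n+1}}\ge0,$$
$$\dot\xi_j=b_j(\zeta_{j+1}-\zeta_j)+(1-2\alpha)\dot Y_j .$$
When the isotherm $j$ is added, $Y_j=Q$ and $\dot Y_j=g$, so $\xi_j=0$. The other $\xi_i$ are continuous at that time. Hence $\xi\ge0$, which is the last assertion. ∎

**Lemma 2.3.** *For every $\beta\in\mathcal B$ there is a unique weak solution. As $\delta\to0$, $u^\delta\to u$ uniformly and $e^\delta\to e$ in $C([0,T];L_1(0,l))$. The function $u$ is continuous, nondecreasing in $t$, and convex and nonincreasing in $x$. Moreover:*

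**(a)** $\|u\|_{W_2^{1,0}(D)}\le C$, $\ W_x=-\int_x^le\,dx'$ *and* $W_x(0,t)=-Q$.

**(b)** *Inequality (2.4) holds for $h=u(0,t)$, and*

$$Q^2\le2t\,h\,\beta(h+).\tag{2.5}$$

*In particular, $h\le Ct^{1/p}$, and $h\ge ct$ if $\beta(v)\le K(1+v)$. Also,*

$$v^2t^{2\alpha}\ge cv^p\qquad\text{for }0<v\le h(t).\tag{2.6}$$

**(c)** *If $l=\infty$, then $u(x,t)\le h(t)\exp(-x^2/4t)$. If $l<\infty$ and $t>0$, then $u(l,t)<h(t)$ and $u(l,t)\le2h(t)\exp(-l^2/4t)$.*

*Proof.* The functions $e^\delta$ are uniformly bounded, nonincreasing in $x$ and nondecreasing in $t$. They satisfy
$$\|e^\delta(t)-e^\delta(s)\|_{L_1}=|Q(t)-Q(s)|,\qquad\int_0^lxe^\delta dx\le\int_0^tu^\delta(0,s)\,ds .$$
By the theorems of Helly and Arzelà–Ascoli, they are precompact in $C([0,T];L_1)$.

Along a convergent subsequence, $u^\delta$ converges uniformly to the continuous function $u=A(e)$. This follows from (1.7) and the bounds $|u_x^\delta|\le g$ and $u^\delta\le Ct^{1/p}$. Since $\int(u^\delta_x)^2dx\le Cg$, we may pass to the limit in (1.5). Lemma 2.1 gives uniqueness, and hence convergence of the whole family. The monotonicity, the convexity, (a) and (2.4) follow.

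As $0\le e\le\beta(h+)$, we have $Q^2\le2\beta(h+)\int xe\,dx$, which gives (2.5). Inequality (2.6) follows from $t\ge cv^p$ and $2+2\alpha p=p$.

Finally, $e-u=e-A(e)$ is nondecreasing in $t$, so $u_t\le u_{xx}$ in distributions. If $l<\infty$, reflect $u$ evenly across $x=l$. For times $s\le t$, compare $u/h(t)$ with the caloric function $\exp(k^2s-kx)$ if $l=\infty$, and with
$$\exp(k^2s)\frac{\cosh k(l-x)}{\cosh kl},\qquad1-\exp\Big(-\frac{\pi^2s}{4l^2}\Big)\sin\frac{\pi x}{2l}$$
if $l<\infty$. Choosing $k=x/2t$, respectively $k=l/2t$, gives (c). ∎

Put $u(\infty,t)=0$. For $u(l,t)<v\le h(t)$, convexity gives a unique point $X(v,t)$ with $u(X,t)=v$. It is continuous in $(v,t)$ and convex in $v$.

**Lemma 2.4.** *Let either $l=\infty$ and $v_*=0$, or $l<\infty$ and $v_*>u(l,T)$. Put $\eta_*=\beta(v_*)$. For $v_*<v\le h(t)$ define*
$$Y(v,t)=\int_{X(v,t)}^l(e-\eta_*)\,dx,\qquad R=Y_v=-(\beta(v)-\eta_*)X_v,$$
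*with left derivatives. Then:*

**(a)** $(\beta(v)-\eta_*)t^\alpha\le R\le\beta(h(t)+)t^\alpha$.

**(b)** *$R$ is nondecreasing in $v$. Both $t^{-\alpha}R$ and $Y$ are nondecreasing in $t$.*

**(c)** *If $l=\infty$, then $Y(0+,t)=0$, $Y(h(t),t)=Q$, $Y\le vR$ and $Y\le vQ/h$. The ratio $Y/Q$ is nonincreasing in $t$.*

*Proof.* The discrete isotherms converge to $X$. By convexity, their derivatives in $v$ converge for almost every $v$.

By (1.6) and (2.3), the points $(\eta_j,q_j)$, $m\le j\le n+1$, lie on a nonnegative concave polygon. For small $\delta$ we have $\eta_m\le\eta_*$. Therefore $(\eta_j-\eta_*)/q_j$ is nondecreasing in $j$ when $\eta_j>\eta_*$, and it lies between $(\eta_j-\eta_*)/g$ and $\eta_{n+1}/g$. Passing to the limit proves (a) and the monotonicity in $v$.

The monotonicity of $q_j/g$ passes to difference quotients of $X$, and hence gives that of $t^{-\alpha}R$.

If $l=\infty$, then $Y_j\le v_j\eta_{n+1}/g$, so $Y(0+,t)=0$. Part (c) follows from the convexity of $Y$ in $v$ and Lemma 2.2. If $l<\infty$, then $Y(v_*+,t)=-\int_0^l(\eta_*-e)_+dx$, which is nondecreasing. In both cases $Y=Y(v_*+,t)+\int_{v_*}^vR$ is nondecreasing in $t$. ∎

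**Lemma 2.5.** *If $d=d_V(\beta_1,\beta_2)>0$, there is an interval of length $d$ in $(0,V)$ on which $\beta_1-\beta_2$ has a fixed sign and $|\beta_1-\beta_2|\ge d$.*

*Proof.* After interchanging the indices, there are $\eta$ and $v$ with $A_1(\eta)=v$ and $v+d\le\min(A_2(\eta),V)$. For $v<s<v+d$ we have $\beta_1(s)\ge\eta+(s-v)$ and $\beta_2(s)\le\eta-(v+d-s)$. ∎

## 3 Proofs of the Main Results

We compare two solutions on a time interval $[0,\tau]$, $\tau\le T$. The letter $\Delta$ denotes a bound for $|H_1-H_2|$ on this interval. The functions $X,Y,R$ always belong to the second solution.

### 3.1 Comparison Estimate and its Consequences

Let $N$ be continuous and nondecreasing on $[0,\tau]$, with $N(0)=0$. If $l<\infty$, functions are reflected evenly across $x=l$. We call $Z$ an *$N$-majorant at $(x,t)$* if there is $v\ge0$ such that

$$\liminf_{s\uparrow t}\frac{Z(x,t)-Z(x,s)-N(t)+N(s)}{t-s}\ge v,\tag{3.1}$$

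$$\limsup_{\xi\to0}\frac{Z(x+\xi,t)+Z(x-\xi,t)-2Z(x,t)}{\xi^2}\le\beta_1(v+).\tag{3.2}$$

Thus $Z-N$ is a supersolution of $W_t=A_1(W_{xx})$. The next lemma converts the margin $N$ into a gain of slope at $x=0$.

**Lemma 3.1.** *Let $Z\ge0$ be continuous and an $N$-majorant at every point with $0<x\le l$, $x<\infty$ and $0<t\le\tau$. Assume that $Z(0,t)\ge H_2(t)$, and that $Z\ge N$ if $l=\infty$. Then, for every positive $k\ge\pi/(2l)$ and $0\le x\le1/k$,*

$$Z(x,\tau)\ge H_2(\tau)-Q(\tau)x+\tfrac12kN(\tau)\exp(-k^2\tau)\,x-2\Delta .\tag{3.3}$$

*Proof.* Put
$$S(x,t)=N(t)\exp(-k^2t)\sin\min(kx,\pi/2).$$
This function is $C^{1,1}$ in $x$, also after reflection. For $s<t$ it satisfies
$$S_{xx}\ge-k^2S,\qquad S(x,t)-S(x,s)\le N(t)-N(s)-k^2(t-s)S(x,t).$$

Suppose that $F=W_1+S-Z-\Delta-\varepsilon t$ is positive somewhere, where $\varepsilon>0$. We have $F\le0$ at $t=0$ and at $x=0$. If $l=\infty$, then $F\le W_1$, which tends to zero uniformly as $x\to\infty$. Hence $F$ has a positive maximum at a point with $x,t>0$.

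Let $v$ be the number in (3.1) and (3.2) at this point. Comparison with earlier times gives $u_1-k^2S\ge v+\varepsilon$ there. By continuity, almost everywhere in a spatial neighbourhood,
$$(W_1+S)_{xx}\ge\beta_1(u_1)-k^2S\ge\beta_1(u_1-k^2S)\ge\beta_1(v+)+\varepsilon/2 .$$
Together with (3.2), this makes the small second differences of $F$ positive at its maximum, which is impossible.

Therefore $W_1+S\le Z+\Delta$. By convexity, $W_1\ge H_1-Qx\ge H_2-\Delta-Qx$. Since $\sin kx\ge kx/2$, (3.3) follows. ∎

For the rest of this subsection let $l=\infty$. We construct majorants in the mass coordinate $y\in[0,Q(t)]$. Let $\theta(\cdot,t)$ be the inverse of $Y(\cdot,t)$, and put
$$U(y,t)=\inf_{x\ge0}\big(W_2(x,t)+xy\big).$$
Both functions are continuous. For $y>0$, the infimum is attained only at $x=X(\theta,t)$. Hence

$$U_y=X(\theta,t),\qquad U_{yy}=-\frac1{\beta_2(\theta)},\qquad U_t=\theta.\tag{3.4}$$

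At the endpoints, $U(0,t)=0$, $U(Q,t)=H_2$ and $U_y(Q,t)=0$.

**Lemma 3.2.** *Let $\Psi$ be continuous on $\{0\le y\le Q(t),\ 0\le t\le\tau\}$, and let $\lambda\ge0$. Assume that*

**(i)** $\Psi_{yy}\le1/\beta_2(\theta)-1/\beta_1(\theta)$ *in distributions on $(0,Q(t))$, for every $t$;*

**(ii)** $\Psi(y,t)-N(t)$ *is nondecreasing in $t$;*

**(iii)** $\Psi(Q(t),t)=0$, *and* $\Psi(y,\tau)\le(\lambda+o(1))(Q(\tau)-y)$ *as* $y\uparrow Q(\tau)$.

*Then, with $b=\beta_1(h_2(\tau))$, for all $k>0$ and $0\le x\le1/k$,*

$$kN(\tau)\exp(-k^2\tau)\,x\le4\Delta+b(x+\lambda)^2 .\tag{3.5}$$

*Proof.* Put $\widetilde U=U+\Psi$ and
$$Z(x,t)=\max_{0\le y\le Q(t)}\big(\widetilde U(y,t)-xy\big).$$
By (i) and (3.4), $\widetilde U_{yy}\le-1/\beta_1(\theta)$. The maximizer is therefore unique, and so it depends continuously on $(x,t)$. Testing with $y=0$ gives $Z\ge N$. Testing with $y=Q$ gives $Z(0,t)\ge H_2$.

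Fix $(x,t)$, let $y$ be the maximizer, and put $v=\theta(y,t)$. If $y_s$ is the maximizer at $(x,s)$, $s<t$, then (ii) and (3.4) give
$$Z(x,t)-Z(x,s)\ge\widetilde U(y_s,t)-\widetilde U(y_s,s)\ge\int_s^t\theta(y_s,s')\,ds'+N(t)-N(s).$$
Since $y_s\to y$, this proves (3.1).

If $b'>\beta_1(v+)$, then $\widetilde U_{yy}\le-1/b'$ near $y$. Thus, for $y'$ near $y$,
$$\widetilde U(y',t)-xy'\le Z(x,t)-\frac{(y'-y)^2}{2b'} .$$
This holds also when $y$ is an endpoint. For small $\xi$ it follows that $Z(x+\xi,t)\le Z(x,t)-\xi y+b'\xi^2/2$, which proves (3.2).

At $t=\tau$, condition (iii) and the bound $\widetilde U_{yy}\le-1/b$ give
$$\widetilde U\le H_2+\lambda(Q-y)-\frac{(Q-y)^2}{2b}.$$
Hence $Z(x,\tau)\le H_2-Qx+b(x+\lambda)^2/2$. Combining this with (3.3) gives (3.5). ∎

### 3.2 Stability Estimate: Proof of Theorem 1.2

Let $\Delta=\max_{[0,t_0]}|H_1-H_2|$. For an exponent $\gamma\in[0,1/2]$ chosen below, put
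$$E(v)=\int_0^vs^\gamma\Big(\frac1{\beta_2(s)}-\frac1{\beta_1(s)}\Big)ds .$$
Lemma 2.5 gives $d_{V_0}^3\le C\max_{[0,V_0]}|E|$. It therefore suffices to bound $E$ by a positive power of $\Delta$. We may assume that $E\not\equiv0$ on $[0,V_0]$.

**The correction $\Psi$.** In each case below we choose $V\in(0,V_0]$ such that $E(V)=\max_{[0,V]}E$. Choose $\tau\le t_0$ with $h_2(\tau)=V$, and put
$$f(v)=v^{-\gamma}\big(E(V)-E(v)\big),\qquad0<v\le V .$$
This function is integrable and locally Lipschitz, and

$$f\ge0,\qquad f(V)=0,\qquad-f'-\frac{\gamma f}v=\frac1{\beta_2}-\frac1{\beta_1}.\tag{3.6}$$

Define

$$\Psi(y,t)=\int_0^{h_2(t)}f(v)\,\omega(v,y,t)\,dv,\qquad\omega=R^2\mathbf 1_{\{Y>y\}}+\frac\gamma v\,RG,\tag{3.7}$$

where $R=R(v,t)$, $Y=Y(v,t)$, and $G$ is one of
$$G_1=-(Y-y)_+,\qquad G_2=\min(y,Y)-\frac{yY}Q .$$

Since $|G|\le Y\le vR$, the kernel $\omega$ is bounded. As $Y$ is continuous and convex in $v$, we have $R(v,s)\to R(v,t)$ for almost every $v$ when $s\to t$. Hence $\Psi$ is continuous. Clearly $\Psi(Q,t)=0$.

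The first term of $\omega$ contributes
$$\Psi_0(y,t)=\int_y^{Q(t)}f(\theta)R(\theta,t)\,dy' .$$
We have $\theta_y=1/R$, $f\ge0$, and $R$ is nondecreasing in $v$. Therefore

$$(\Psi_0)_{yy}=-\partial_y\big(f(\theta)R(\theta,t)\big)\le-f'(\theta).\tag{3.8}$$

For either choice of $G$, the derivative $G_{yy}$ is minus the unit mass at $y=Y$. Since $R\,dv=dY$, the second term contributes $-\gamma f(\theta)/\theta$ to $\Psi_{yy}$. Thus (3.6) gives condition (i) of Lemma 3.2. Also, $\Psi_0(y,\tau)=o(Q(\tau)-y)$, because $f(V)=0$.

In each case we will check that

$$\omega\ \text{is nondecreasing in }t,\qquad\omega\ge\tfrac12R^2\mathbf 1_{\{Y>y\}} .\tag{3.9}$$

This gives (ii). Indeed, let $s<t$, $y\le Q(s)$ and $h_2(s)<v<h_2(t)$. Then $Y(v,t)>Q(s)\ge y$ by Lemma 2.4, so $\omega\ge\frac12v^2t^{2\alpha}\ge cv^p$ by (2.6). Hence (ii) holds with

$$N(t)=c\int_0^{h_2(t)}f(v)v^p\,dv.\tag{3.10}$$

**Case 1: $\mathcal K=\mathcal K_1$ or $\mathcal K_2$.** Take $\gamma=\alpha$ and $G=G_1$. Then $|E(v)|\le Cv^a$, where $a=\alpha$ for $\mathcal K_1$ and $a=1$ for $\mathcal K_2$. Let $M=\max_{[0,V_0]}|E|$. After interchanging the solutions if necessary, $M=E(V)$ for some $V$.

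Here
$$\omega=R\cdot\Big(R-\frac\alpha v(Y-y)\Big)\cdot\mathbf 1_{\{Y>y\}} .$$
The middle factor is at least $R/2$. By Lemma 2.4, $tR_t\ge\alpha R$ and $tY_t\le Y\le vR$ in distributions. All three factors are therefore nondecreasing in $t$, which proves (3.9). Since $G_1\le0$, condition (iii) holds with $\lambda=0$.

Both $b$ and $N(\tau)$ are bounded. Taking $k=1$ and $x=cN(\tau)$ in (3.5), with $c$ small, gives $N(\tau)^2\le C\Delta$. On the other hand, $E\le M/2$ on $(0,cM^{1/a})\subset(0,V)$, so
$$N(\tau)\ge cM^{1+(p+1)/a}.$$
This bounds $M$ by a positive power of $\Delta$.

**Case 2: $\mathcal K=\mathcal K_3$.** Now $\alpha=0$ and $Q=t$. Fix $\varepsilon\in(0,1/4]$ so small that

$$328K^2\varepsilon^{1/5}\le\frac1{24K},\tag{3.11}$$

and take $\gamma=2\varepsilon$ and $G=G_2$. We have $|E(v)|\le v^{2\varepsilon}/(2\varepsilon)$. Hence $M=\max_{(0,V_0]}v^{-\varepsilon}|E(v)|$ is attained at some $V$, and we may assume $E(V)>0$. Put $\rho=MV^{-\varepsilon}$. Then $\rho\le1/(2\varepsilon)$, and for $0<s\le1$,

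$$\rho(1-s^\varepsilon)\le f(Vs)\le2\rho s^{-1/2}.\tag{3.12}$$

Let
$$I_0=\int_0^1f(Vs)\,ds,\qquad I_2=\int_0^1s^2f(Vs)\,ds.$$
By (3.12), $I_2\ge\varepsilon\rho/10$ and $I_0\le4\rho\le2/\varepsilon$. Splitting $I_0$ at $s=\varepsilon^{2/5}$ gives

$$\varepsilon I_0\le\varepsilon^{1/5}I_2+4\varepsilon^{6/5}\rho\le41\varepsilon^{1/5}I_2 .\tag{3.13}$$

The function $G_2$ is nonnegative. It is nondecreasing in $t$, because $Y$ is nondecreasing and $Y/Q$ is nonincreasing. Thus (3.9) holds, even without the factor $1/2$. We may therefore take $c=1$ in (3.10), so that $N(\tau)=V^3I_2$.

At $t=\tau$, Lemma 2.4 gives $R\le KV$ and $G_2\le(Q-y)Y/Q\le(Q-y)v/V$. Hence (iii) holds with
$$\lambda=2\varepsilon KVI_0\le4KV .$$

By (2.5), $\tau\le2KV^2$. Apply (3.5) with $k=1/(4KV)$ and $x=\lambda$. Since $k^2\tau\le1$ and $b\le KV$,
$$\frac{V^2\lambda I_2}{12K}\le4\Delta+8K^2V^2\lambda\,\varepsilon I_0 .$$
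By (3.11) and (3.13), the last term is at most half of the left-hand side. Using $I_0\ge I_2\ge\varepsilon\rho/10$ and $V\ge(2\varepsilon M)^{1/\varepsilon}$, we conclude that
$$\Delta\ge cV^2\lambda I_2\ge cV^3\rho^2\ge cM^{2+3/\varepsilon}.$$
Since $\max_{[0,V_0]}|E|\le CM$, Theorem 1.2 follows. ∎

### 3.3 Continuation Estimate and its Consequences

In a finite slab, the monotonicity of $R$ is available only above the temperature of the insulated face. We first show that agreement of two enthalpies propagates upward from there.

**Lemma 3.3.** *Let $l<\infty$, and let $\beta_i\in\mathcal B$ satisfy $\beta_i(v)\le K(1+v)$, $i=1,2$. Suppose that $\beta_1=\beta_2$ on $[0,v_0]$, and that for some $t_0\le T$*
$$u_i(l,t_0)<v_*<v_0<V_0\le h_i(t_0),\qquad i=1,2 .$$
*Put $\sigma=v_0-v_*$ and $\Delta=\max_{[0,t_0]}|H_1-H_2|$. Then*
$$d_{V_0}(\beta_1,\beta_2)\le C\sigma^{-(p+1)/4}\Delta^{1/8}.$$

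*Proof.* Let $\eta_*=\beta_2(v_*)$, and take $Y,R$ from Lemma 2.4. Put $E=0$ on $[v_*,v_0]$ and
$$E(v)=\int_{v_0}^v\Big(\frac1{\beta_2-\eta_*}-\frac1{\beta_1-\eta_*}\Big)ds\qquad(v>v_0).$$
Then $|E'|\le1/\sigma$. With $M=\max_{[v_0,V_0]}|E|$, Lemma 2.5 gives $d_{V_0}^2\le CM$. We may assume that $M=E(V)>0$. Choose $\tau\le t_0$ with $h_2(\tau)=V$.

On $[v_*,V]$ define
$$f(v)=\min\big(M-E(v),\ (v-v_0)_+/\sigma\big).$$
Then $f\ge0$, $-f'\le E'$ and $f(V)=0$. Moreover, $f=(v-v_0)_+/\sigma$ for $v\le v_0+M\sigma/2$. Set
$$\Psi=\int_{v_0}^{h_2(t)}fR^2\mathbf 1_{\{Y>y\}}dv,\qquad\Psi_*=\int_{v_0}^{h_2(t)}fR^2dv,\qquad N=c\sigma^p\int_{v_0}^{h_2(t)}f\,dv,$$
all three being zero when $h_2(t)\le v_0$.

For $v\ge v_0$ we have $R^2\ge\sigma^2t^{2\alpha}\ge c\sigma^p$. As in Section 3.2, it follows that $\Psi-N$ and $\Psi_*-N$ are continuous and nondecreasing in $t$. Also,

$$c\sigma^{p+1}M^2\le N(\tau)\le C\sigma^{p-1}.\tag{3.14}$$

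*Construction of the majorant.* Put $P(x)=\eta_*(l-x)^2/2$. When $h_2(t)>v_*$, let
$$X_*=X(v_*,t),\qquad J(t)=[\,Y(v_*+,t),\ Q(t)-\eta_*l\,].$$
Let $\theta(\cdot,t)$ be the inverse of $Y(\cdot,t)$ on $J(t)$. The function $W_2-P$ is strictly convex on $[0,X_*]$, and its derivative at $X(v,t)$ is $-Y(v,t)$. Hence
$$U(y,t)=\min_{0\le x\le X_*}(W_2-P+xy),\qquad y\in J(t),$$
satisfies (3.4) away from the left endpoint of $J(t)$, with $\beta_2-\eta_*$ in place of $\beta_2$. The computation (3.8) gives

$$(U+\Psi)_{yy}\le-\frac1{\beta_1(\theta)-\eta_*}.\tag{3.15}$$

Define
$$Z=\begin{cases}P(x)+\max_{y\in J(t)}(U+\Psi-xy)&\text{where }u_2>v_*,\\[2pt] W_2+\Psi_*&\text{where }u_2<v_0 .\end{cases}$$
The two formulas agree where $v_*<u_2<v_0$. Indeed, $\Psi=\Psi_*$ near $y=Y(u_2,t)$. This $y$ is therefore a critical point of the concave function being maximized. Thus $Z$ is continuous, $Z\ge W_2\ge0$, and $Z(0,t)\ge H_2$.

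Where $u_2<v_0$, conditions (3.1) and (3.2) hold with $v=u_2$, since $\beta_1(v+)=\beta_2(v+)$. This region contains the face $x=l$.

Where $u_2>v_*$, the maximizer is not the left endpoint of $J(t)$, because the derivative in $y$ there is $X_*-x>0$. The left endpoint is continuous in $t$, and the right endpoint increases. So for $s<t$ close to $t$, the maximizer $y_s$ belongs to $J(s')$ for all $s'\in[s,t]$. The verification of (3.1) in Lemma 3.2 therefore applies. That of (3.2) applies as well: by (3.15), it gives the bound $P''+\beta_1(v+)-\eta_*=\beta_1(v+)$. Hence $Z$ is an $N$-majorant everywhere.

*Conclusion.* At the right endpoint of $J(\tau)$, the function $U+\Psi$ has value $H_2-P(0)$. Its derivative there is zero, since $f(V)=0$. By (3.15),
$$Z(x,\tau)\le H_2(\tau)-Q(\tau)x+\tfrac12\beta_1(V)x^2\qquad(0\le x<X_*).$$
By (2.6) and (3.14), and since $p\ge2$, we have at time $\tau$
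$$X_*\ge\sigma\tau^\alpha\ge c\sigma^{p/2}\ge cN(\tau).$$
We may thus apply Lemma 3.1 with $k=\pi/(2l)$ and $x=cN(\tau)$, with $c$ small. It gives $N(\tau)^2\le C\Delta$. Together with (3.14) and $d_{V_0}^2\le CM$, this proves the estimate. ∎

**Proof of Theorem 1.1.** Write $h=h_1=h_2$.

*Step 1. Reduction to a control set.* Replace each $\beta_i$ above $h(T)+1$ by its continuation with slope one. This does not change the solutions. If $\alpha>0$, both graphs now lie in $\mathcal K_1$ for some $K$.

If $\alpha=0$, then (2.4) and (2.5) give, for small $t$,
$$\tfrac12h\,\beta_1(h/2)\le t\le2h\,\beta_2(h+).$$
So $\beta_1(v/2)\le4\beta_2(v+)$ for small $v>0$, and the same holds with the indices interchanged. Either alternative in (1.8) therefore passes from one graph to the other. For some $K$, both graphs lie in $\mathcal K_2$ or both lie in $\mathcal K_3$.

If $l=\infty$, Theorem 1.2 now gives $\beta_1=\beta_2$ on $[0,h(T)]$. In Steps 2–4 let $l<\infty$, and write $d(v)=d_v(\beta_1,\beta_2)$.

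*Step 2. Exponential smallness near zero.* Let $u_i^\infty$ be the half-line solution for $\beta_i$, and put $w=W_i-W_i^\infty$. Since $w_x(0,t)=0$, integration by parts and Lemma 2.3(c) give
$$\int_0^t\!\!\int_0^l(e_i-e_i^\infty)(u_i-u_i^\infty)=\int_0^t\!\!\int_0^lw_{xx}w_t\le\int_0^t(w_xw_t)(l,s)\,ds\le C\exp(-c/t).$$
By (2.1) and (2.2), $\|h-h_i^\infty\|_{L_2(0,t)}\le C\exp(-c/t)$ for $i=1,2$. As $h_i^\infty(t)\ge ct$, Theorem 1.2 yields

$$d(v)\le C\exp(-c/v)\qquad\text{for small }v.\tag{3.16}$$

*Step 3. Equality near zero.* Let $v$ be small. Put $v_0=v/128$, $v_*=v_0/2$ and $\bar\eta=\beta_2(v_0)$. By (3.16), $d(2v_0)<v_0$. Since $A_2\le v_0$ on $[0,\bar\eta]$, it follows that $|A_1-A_2|\le d(2v_0)$ there. Define
$$A_3=A_2\ \text{ on }[0,\bar\eta],\qquad A_3=A_1+v_0-A_1(\bar\eta)\ \text{ on }[\bar\eta,\infty).$$
The corresponding $\beta_3\in\mathcal B$ equals $\beta_2$ on $[0,v_0]$ and satisfies $\beta_3(s)\le2K(1+s)$. Moreover, $|A_3-A_1|\le d(2v_0)$ everywhere. Lemma 2.1 gives
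$$\|h_3-h_2\|_{L_2}=\|h_3-h_1\|_{L_2}\le C\,d(2v_0)^{1/4}.$$

By Lemma 2.3, at a time $t_0=Cv$ we have $h_2,h_3\ge v$, while $u_2(l,t_0)$ and $u_3(l,t_0)$ are at most $C\exp(-c/v)<v_*$. Lemma 3.3, applied to $\beta_3$ and $\beta_2$, and the triangle inequality give
$$d(v)\le Cv^{-p}\,d(v/64)^{1/32}\qquad\text{for all small }v .$$

Iterate this inequality $n$ times and use (3.16). The logarithms of the prefactors form a convergent series. With $C_v$ independent of $n$, we obtain
$$d(v)\le C_v\,d(64^{-n}v)^{32^{-n}}\le C_v\exp(-c\,2^n/v).$$
Letting $n\to\infty$ shows that $d(v)=0$ for small $v$.

*Step 4. Continuation.* Let $v_0\in(0,h(T)]$ be the largest number such that $\beta_1=\beta_2$ on $[0,v_0]$. It exists by left continuity. Suppose that $v_0<h(T)$, and let $t_1$ be the last time at which $h=v_0$.

By Lemma 2.3(c), $u_i(l,t_1)<v_0$. Hence there are $t_0>t_1$ and $v_*<v_0$ with $u_i(l,t_0)<v_*$ for $i=1,2$. Lemma 3.3 with $\Delta=0$ gives $\beta_1=\beta_2$ on $[0,h(t_0)]$. This contradicts the choice of $v_0$.

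*Step 5. Equality of the states.* For finite or infinite $l$, convexity and Lemma 2.3(c) give $u_1<h(T)$ in $D$. So $(u_1,e_1)$ is also a weak solution for $\beta_2$. By Lemma 2.1, it equals $(u_2,e_2)$. ∎

### 3.4 Convergence of the Discrete Problems: Proof of Theorem 1.3

By Lemma 2.1 and (1.7),
$$\|u^\delta(0,\cdot\,;\beta)-h(\cdot\,;\beta)\|_{L_2(0,T)}\le C\delta^{1/4}$$
uniformly for $\beta\in\mathcal K$. Comparing the cost of $\beta_n$ with that of $\beta_*$, we find

$$\|h(\cdot\,;\beta_n)-h_*\|_{L_2(0,T)}\le C(\delta_n^{1/4}+\varepsilon_n).\tag{3.17}$$

The inverses $A_n$ are $1$-Lipschitz. In terms of $A$, the constraints defining the control sets read
$$A(K(1+v))\ge v,\qquad A(1/K)=0,\qquad A(Kv)\ge v .$$
Each is closed under pointwise convergence. Thus every subsequence has a further subsequence along which $A_n\to A$ locally uniformly, with the corresponding $\beta$ in $\mathcal K$.

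The discrete enthalpies are uniformly bounded on $\mathcal K$. The compactness argument of Lemma 2.3 therefore shows that, along this subsequence, the discrete temperatures converge uniformly to the solution for $\beta$. By (3.17), its surface temperature is $h_*$. Theorem 1.1 gives $d_{h_*(T)}(\beta,\beta_*)=0$ and identifies this solution with $u_*$. Since the subsequence was arbitrary, both convergence statements follow.

Finally, let $l=\infty$ and $V<h_*(T)$. Surface temperatures are nondecreasing, so (3.17) implies $h(T;\beta_n)\ge V$ for large $n$. Theorem 1.2 and (3.17) give the stated rate. ∎
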